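# Halo-independent limits on dark matter scattering from direct detection and Galactic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper limit on the dark matter-nucleon cross section which holds for every equilibrium velocity distribution, with arbitrary anisotropy and rotation, and which needs no neutrino telescope. Existing halo-independent limits are controlled by particles that nearly co-move with the Sun. Such particles cannot supply the dark matter measured above the Galactic plane. We show that, in a separable Galactic potential, this off-plane density enforces an explicit lower bound on the local scattering rate, and for spherical potentials we find the optimal bound. For a disc-plus-halo potential, an off-plane density of $0.3\ \mathrm{GeV/cm^3}$ and XENON1T data, we obtain $\sigma^p_{\rm SI}\lesssim 2\times10^{-45}\ (9\times10^{-45})\ \mathrm{cm^2}$ at $m_{\rm DM}=100$ GeV (1 TeV). The optimized combination with neutrino telescopes reaches $3\times10^{-44}\ \mathrm{cm^2}$ at 1 TeV, and requires annihilation into $W^+W^-$. Our limits hold whether or not the dark matter annihilates, and have no kinematic cutoff at large masses.

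## 1 Introduction

Dark matter (DM) has so far been detected only through gravity. If it consists of weakly interacting massive particles (WIMPs), it should also scatter off nuclei, both in underground detectors and in the Sun. Turning the absence of these signals into a limit on the cross section requires the local velocity distribution, which has not been measured. It is usually taken to be the Maxwellian of the Standard Halo Model (SHM).

Halo-independent methods avoid this choice. Most of them compare experiments through a common velocity integral [1]. Ferrer, Ibarra and Wild [2] showed how to limit the cross section itself. They decomposed the halo into streams, constrained the fast ones with direct detection and the slow ones with neutrinos from the Sun, and found $\sigma^p_{\rm SI}\lesssim10^{-43}\ (10^{-42})\ \mathrm{cm^2}$ at 1 TeV for annihilation into $W^+W^-$ ($b\bar b$). Ibarra and Rappelt [3] optimized the combination by linear programming. They reached $3\times10^{-44}\ \mathrm{cm^2}$ for $W^+W^-$, but found no limit above 165 TeV for spin-independent scattering, or above 4.5 TeV for spin-dependent scattering. The stream method has since been extended to effective operators [4], inelastic scattering [5] and massless mediators [6]. All these limits require annihilation into a specified channel, in equilibrium with solar capture.

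Since the linear program is optimal for its inputs, further progress needs more information. One option is to keep the distribution close to a Maxwellian [7]. Another is to compute it in particular equilibrium models, including rotating, triaxial and anisotropic ones [8]. Neither gives a guarantee for all equilibria.

In this work we obtain such a guarantee from the measurements that fix the DM density. These probe the halo kiloparsecs away from the Galactic plane. In equilibrium, the orbits that reach such heights also cross the solar circle, and they do so at a large speed relative to the Sun. The link between local velocities and the density elsewhere is classical. It has been used to reconstruct the stellar halo [9] and, through Abel inversion, to weigh the disc [10]. We use it in the opposite direction, to prove a lower bound on the scattering rate which is uniform over all distribution functions. To our knowledge this bound is new.

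Section 2 states our assumptions. Section 3 relates the off-plane density to the local velocities. Section 4 contains the limit on the cross section, and section 5 the optimal limit in a spherical potential. We conclude in section 6. The appendices treat the experimental data and time-dependent halos.

## 2 Probing WIMP dark matter at the solar circle

Let $f(\vec x,\vec v)$ be the DM mass density in phase space, and $f_\odot(\vec v)$ its value at the Sun, located at $R=R_0$, $z=0$. Velocities refer to the Galactic rest frame, with components $(v_R,v_\phi,v_z)$. The speed in the laboratory is $u=|\vec v-\vec v_{\rm obs}(t)|$. As in [2–4], we neglect the effect of the Sun's gravity on direct detection.

For spin-independent or spin-dependent elastic scattering, the expected number of events is

$$
N=\mathcal E\sum_i\frac{\xi_i\,\sigma_i}{2m_{\rm DM}\mu_i^2}\int dE_R\,\epsilon(E_R)\,F_i^2(E_R)\,\hat\eta\big(v_{{\rm min},i}(E_R)\big),
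\qquad
\hat\eta(v_{\rm min})=\int_{u\ge v_{\rm min}}d^3v\,\frac{f_\odot(\vec v)}{u},
\tag{1}
$$

with $\hat\eta$ averaged over the run. Here $\mathcal E$ is the exposure and $\epsilon$ the efficiency. The isotope $i$ has mass $m_i$, mass fraction $\xi_i$, reduced mass $\mu_i$, form factor $F_i$ and zero-momentum cross section $\sigma_i$, and $v_{{\rm min},i}=\sqrt{m_iE_R/2\mu_i^2}$. A lower bound on $\hat\eta$ therefore gives an upper limit on the cross section.

We take the Sun to move at 244 km/s azimuthally, 11 km/s radially and 7 km/s vertically. The Earth's orbit adds at most 15.1 km/s azimuthally and 25.9 km/s vertically, using the ecliptic basis given in [3]. With an escape speed $v_{\rm esc}=533$ km/s [11], the azimuthal and vertical components $V_t$ and $W_t$ of $\vec v_{\rm obs}$, and the speed of any bound particle, satisfy throughout the year

$$
V_t\ge V\equiv228\ \mathrm{km/s},\qquad |W_t|\le W\equiv34\ \mathrm{km/s},\qquad u\le u_{\rm max}\equiv800\ \mathrm{km/s}.
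\tag{2}
$$

To describe the Galaxy we use spheroidal coordinates with focal distance $\Delta$,

$$
R=\lambda\cos b,\qquad z=\sqrt{\lambda^2+\Delta^2}\,\sin b,\qquad D\equiv\lambda^2+\Delta^2\cos^2b,
$$

for which $dR^2+dz^2=D\,[d\lambda^2/(\lambda^2+\Delta^2)+db^2]$. We call the surface $\lambda=R_0$ the solar spheroid, and define

$$
a^2=R_0^2+\Delta^2,\qquad \kappa=\frac{\Delta^2}{a^2},\qquad s=\sin^2b,\qquad \Psi(s)=2\,[\Phi(R_0,b)-\Phi(R_0,0)],
$$

where $\Phi(\lambda,b)$ is the gravitational potential. We make three assumptions.

1. The potential is static, axisymmetric, even in $z$, and of the separable (Stäckel) form $\Phi=[A(\lambda)+B(b)]/D$ [12]. For some $0<p\le1$, the function $\Psi(s)/s^p$ is non-negative and non-decreasing.
2. The halo contains a bound, collisionless component in equilibrium. Its distribution is an *arbitrary* non-negative function of the three integrals of motion.
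3. The density $\rho(s)$ of this component is at least $\rho_*$ on the solar spheroid.

Any additional streams, clumps or dark discs can only increase $N$. They are left unrestricted, and from now on $f$ denotes the equilibrium component.

The first assumption holds for every spherical potential, where $\Delta=\Psi=0$. It also holds for every sum of Kuzmin–Kutuzov potentials with a common $\Delta$ and positive masses,

$$
\Phi=-\sum_j\frac{GM_j}{\sqrt{\lambda^2+\Delta^2+c_j^2}+\sqrt{c_j^2+\Delta^2s}} .
\tag{3}
$$

The components range from a razor-thin disc ($c_j=0$) to a round halo ($c_j\gg\Delta$). Such sums have been fitted to the Milky Way [13] and used to measure the local DM density [14].

To verify the condition on $\Psi$, consider one component. Put $t=\sqrt{c^2+\Delta^2s}-c\le\Delta$ and $\ell=\sqrt{a^2+c^2}+c\ge a$. Then $\Psi=2GMt/[\ell(\ell+t)]$ and $\Delta^2s=t(t+2c)$, so that

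$$
\frac{d\ln\Psi}{d\ln s}=\frac{\ell}{\ell+t}\;\frac{t+2c}{2(t+c)}\ \ge\ \frac{a}{2(a+\Delta)} .
\tag{4}
$$

The condition is preserved under addition. Hence $p=a/[2(a+\Delta)]$ is admissible for all $M_j$ and $c_j$.

## 3 Dark matter in the Galaxy as a superposition of orbits

Besides the energy $E$ and the angular momentum $L_z$, the motion conserves the separation constant

$$
I=2E\lambda^2-Dv_\lambda^2-\frac{\Delta^2L_z^2}{\lambda^2}-2A(\lambda)
=Dv_b^2+\frac{L_z^2}{\cos^2b}+2B(b)-2E\Delta^2\cos^2b ,
\tag{5}
$$

where $v_\lambda$ and $v_b$ are orthonormal velocity components. At the Sun the three integrals depend only on $v_R^2$, $v_\phi$ and $v_z^2$. Therefore $f_\odot$ is even in $v_R$ and $v_z$, and is otherwise arbitrary.

Consider a particle on the solar spheroid at latitude $b$, with velocity $(v_\lambda,v_\phi',v_b)$. By the first form of Eq. (5), $Dv_\lambda^2$ is fixed by the integrals everywhere on this surface, where $D=a^2(1-\kappa s)$. The particle thus has the same integrals as a particle at the Sun with

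$$
v_R=\sqrt{1-\kappa s}\;v_\lambda,\qquad v_\phi=\sqrt{1-s}\;v_\phi',\qquad v_z^2=v_b^2+Q_{\vec v}(s).
\tag{6}
$$

The last relation is energy conservation, with

$$
Q_{\vec v}(s)=\Psi(s)+v_\phi^2\,\frac{s}{1-s}+v_R^2\,\frac{\kappa s}{1-\kappa s}.
\tag{7}
$$

The distribution function takes the same value at the two points. Changing variables in $\rho=\int f\,dv_\lambda\,dv_\phi'\,dv_b$ gives the exact relation

$$
\sqrt{(1-s)(1-\kappa s)}\;\rho(s)=\int_{v_z^2>Q_{\vec v}(s)}d^3v\,\frac{f_\odot(\vec v)}{\sqrt{1-Q_{\vec v}(s)/v_z^2}} .
\tag{8}
$$

The local velocity distribution therefore determines the density on the whole solar spheroid. It cannot be chosen freely once that density is known.

We now extract a bound from Eq. (8). The highest latitude reached by an orbit is given by $s_t(\vec v)=\sup\{s<1:\,Q_{\vec v}(s)<v_z^2\}$. Let

$$
n(b_1)=\int_{s_t(\vec v)>s_1}d^3v\,f_\odot(\vec v),\qquad s_1=\sin^2b_1,
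\tag{9}
$$

be the density *at the Sun* of the particles whose orbits rise above latitude $b_1$.

Each term in Eq. (7), divided by $s^p$, is non-decreasing. For $s<s_t$ this gives $Q_{\vec v}(s)/v_z^2\le(s/s_t)^p$. Since $x^p\le1-p(1-x)$ for $0\le x\le 1$,

$$
1-\frac{Q_{\vec v}(s)}{v_z^2}\ \ge\ p\left(1-\frac{s}{s_t}\right).
\tag{10}
$$

Next we introduce, for $s_1<s<1$, the positive weight

$$
g(s)=\frac{\sqrt{s_1}}{\pi s\sqrt{s-s_1}} .
$$

It satisfies, for any $s_1<s_t\le1$,

$$
\int_{s_1}^{s_t}\frac{g\,ds}{\sqrt{1-s/s_t}}=1,\qquad
\int_{s_1}^1g\sqrt{1-s}\,ds=1-\sin b_1,\qquad
\int_{s_1}^1g\,ds=1-\frac{2b_1}{\pi}.
\tag{11}
$$

The first two identities follow from $\int_\alpha^\beta ds\,s^{-k}[(s-\alpha)(\beta-s)]^{-1/2}=\pi(\alpha\beta)^{-k/2}$ for $k=0,1$. The third follows by substituting $s=s_1/\cos^2\theta$, which gives $g\,ds=2\,d\theta/\pi$.

We multiply Eq. (8) by $g$ and integrate over $s$, exchanging the integrals of the non-negative integrand. Orbits with $s_t\le s_1$ do not contribute. By Eqs. (10) and (11), every other orbit contributes at most $p^{-1/2}$ times its local density. Hence

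$$
n(b_1)\ \ge\ \sqrt p\int_{s_1}^1ds\,g(s)\sqrt{(1-s)(1-\kappa s)}\;\rho(s).
\tag{12}
$$

This holds for any density profile. If the density is known only in a band of latitudes, the integral can be restricted to that band. Using $\rho\ge\rho_*$ and $1-\kappa s\ge1-\kappa$, we find

$$
n(b_1)\ \ge\ C\rho_*\,(1-\sin b_1),\qquad C=\sqrt{p(1-\kappa)} .
\tag{13}
$$

For the potentials (3), $C=\sqrt{(1-\Delta/a)/2}$. This is at least $1/2$ whenever $\Delta\le R_0/\sqrt3\simeq4.7$ kpc.

In a spherical potential the estimate (10) is unnecessary. There $s_t=v_z^2/(v_z^2+v_\phi^2)$ and $(1-s)(1-Q_{\vec v}/v_z^2)=1-s/s_t$, so Eq. (8) becomes

$$
\rho(s)=\int_{s_t>s}d^3v\,\frac{f_\odot(\vec v)}{\sqrt{1-s/s_t}} .
\tag{14}
$$

The same weight now inverts the relation exactly:

$$
n(b_1)=\int_{s_1}^1ds\,g(s)\rho(s)\ \ge\ \rho_*\left(1-\frac{2b_1}{\pi}\right).
\tag{15}
$$

## 4 A halo-independent upper limit on the scattering cross section

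It remains to show that the particles counted by $n(b)$ are fast in the laboratory. By Eq. (7), they satisfy $|v_z|\cos b\ge v_\phi\sin b$. We project $\vec v-\vec v_{\rm obs}$ on the unit vector $-\sin b\,\hat\phi\pm\cos b\,\hat z$, where $\pm$ is the sign of $v_z$, and obtain

$$
u\ \ge\ V_t\sin b\mp W_t\cos b .
\tag{16}
$$

Write $V_t=V_\perp\cos\chi$ and $|W_t|=V_\perp\sin\chi$. Since $f_\odot$ and $s_t$ are even in $v_z$, half of these particles obey $u\ge V_\perp\sin(b+\chi)$, and the other half obey $u\ge V_\perp\sin(b-\chi)$.

Now fix $W\le v_{\rm min}\le V$ and set $v_{\rm min}=V_\perp\sin\beta$. Equation (2) ensures that $\chi\le\beta\le\pi/2-\chi$. We choose $b=\beta-\chi$ for the first direction of vertical motion and $b=\beta+\chi$ for the second. The two sets of particles are disjoint and both have $u\ge v_{\rm min}$, so

$$
\int_{u\ge v_{\rm min}}d^3v\,f_\odot\ \ge\ \frac{n(\beta-\chi)+n(\beta+\chi)}2\ \ge\ C\rho_*\,(1-\sin\beta\cos\chi).
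\tag{17}
$$

Finally, $\sin\beta\cos\chi=v_{\rm min}V_t/V_\perp^2\le v_{\rm min}/V$ and $1/u\ge1/u_{\rm max}$. At every time of the year, therefore,

$$
\boxed{\ \hat\eta(v_{\rm min})\ \ge\ \frac{C\rho_*}{u_{\rm max}}\left(1-\frac{v_{\rm min}}V\right)\ }\qquad(W\le v_{\rm min}\le V).
\tag{18}
$$

In a spherical potential we use Eq. (15) instead. The average in Eq. (17) is then at least $\rho_*(1-2\beta/\pi)$, and

$$
\hat\eta(v_{\rm min})\ \ge\ \frac{2\rho_*}{\pi u_{\rm max}}\arccos\frac{v_{\rm min}}V .
\tag{19}
$$

Since $\hat\eta$ is non-increasing, the bound at $v_{\rm min}=W$ also applies below $W$. Above $V$ we use $\hat\eta\ge0$.

Let $\sigma N_{\rm low}$ be the number of events obtained by inserting these lower bounds in Eq. (1), with $\sigma$ the DM-nucleon cross section. An experiment that allows at most $N_{\rm max}$ events then requires

$$
\sigma\ \le\ \frac{N_{\rm max}}{N_{\rm low}} .
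\tag{20}
$$

Equations (18)–(20) are our main result. They hold for every equilibrium distribution function, and they involve a single experiment, whose confidence level they inherit.

To evaluate the limit we need $C\rho_*$. The kinematics of RR Lyrae stars indicate a nearly round halo [15], and Ref. [16] finds $0.342\ \mathrm{GeV/cm^3}$ at the Sun. A round halo that falls no faster than $r^{-2}$ has $\rho_*\ge\rho(0)R_0^2/a^2$. For $R_0=8.2$ kpc and Kuzmin's value $\Delta=3.6$ kpc (see [17]), this gives $\rho_*\simeq0.29\ \mathrm{GeV/cm^3}$ and $C\simeq0.55$, if the halo is in equilibrium.

We adopt the slightly smaller product $C\rho_*=0.15\ \mathrm{GeV/cm^3}$, corresponding to $C=1/2$ and $\rho_*=0.3\ \mathrm{GeV/cm^3}$. The limit scales as $1/(C\rho_*)$. The larger estimate $\Delta=7$ kpc [17] would weaken it by a factor 1.8. A flattened halo, as preferred in [18], enters only through $\rho(s)$ in Eq. (12).

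Table 1 shows the resulting limits from XENON1T [19], calculated as described in appendix A. Above 10 TeV they grow in proportion to the mass.

| $m_{\rm DM}$ | SHM | Spherical potential, Eq. (19) | Disc and halo, Eq. (18) |
|---|---|---|---|
| 50 GeV | $9.2\times10^{-47}$ | $1.0\times10^{-45}$ (11) | $4.2\times10^{-45}$ (46) |
| 100 GeV | $1.2\times10^{-46}$ | $6.6\times10^{-46}$ (5.4) | $2.1\times10^{-45}$ (17) |
| 1 TeV | $1.0\times10^{-45}$ | $3.7\times10^{-45}$ (3.7) | $8.9\times10^{-45}$ (8.9) |
| 10 TeV | $9.9\times10^{-45}$ | $3.6\times10^{-44}$ (3.6) | $8.5\times10^{-44}$ (8.6) |

*Table 1: 90% C.L. upper limits on $\sigma^p_{\rm SI}$ in $\mathrm{cm^2}$, for a box-shaped efficiency and a density of $0.3\ \mathrm{GeV/cm^3}$. In parentheses is the ratio to the SHM limit from the same analysis.*

At 1 TeV the disc-plus-halo limit is 11 (110) times stronger than that of [2] for $W^+W^-$ ($b\bar b$). It is three times stronger than the optimized $W^+W^-$ limit of [3]. Part of this gain is due to newer data.

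A comparison with the same direct detection experiment is provided by Ref. [4], which combines XENON1T with neutrino telescopes for $b\bar b$. There the bounds on most couplings relax, relative to the SHM, by factors of up to about $10^3$ between 10 and 200 GeV. In Table 1 the coupling relaxes by a factor 6.8 at 50 GeV and 4.1 at 100 GeV. These factors do not depend on the exposure. We therefore expect the LZ data [20] to lower our limits by a further order of magnitude or more, although we have not reanalysed them.

The bound also applies to spin-dependent scattering, because it holds at each recoil energy. For xenon recoils below 40.9 keV and $m_{\rm DM}\ge1$ TeV one has $v_{\rm min}\le138$ km/s, while the SHM has $\hat\eta/\rho\le3.74\times10^{-3}$ s/km. The spectrum in this window is then at least $1/16$ of the SHM spectrum (or $1/5.2$ in a spherical potential), for any form factor and efficiency. Spin-dependent xenon searches thus give limits beyond the 4.5 TeV endpoint of [3]. We do not claim to improve on the spin-dependent proton limit of [3] near 1 TeV if the DM does annihilate into $W^+W^-$.

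At small masses, Eq. (20) is finite as long as $2\mu_i^2V^2/m_i$ exceeds the detector threshold. This requires $m_{\rm DM}\gtrsim28$ GeV for XENON1T. For the 30 eV threshold of CRESST-III [21] it requires only $m_{\rm DM}\gtrsim0.65$ GeV, well below the mass at which captured DM evaporates from the Sun.

Our hypotheses differ from those of [2–6]. We assume nothing about annihilation, thermalization or equilibration in the Sun. In exchange, we use a separable potential and the density on the solar spheroid, so our limit does not apply to an arbitrary local distribution considered apart from the Galaxy. When both sets of hypotheses hold, the stronger of the two limits applies.

Equilibrium is closely related to the constancy of the local distribution assumed in [2]. Appendix B shows that this constancy, if extended to many orbital periods, implies our bound for any initial halo. Separability is an idealization, and we have not bounded the corrections from the bar, the spiral arms or the Magellanic Clouds.

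## 5 The optimal limit in a spherical potential

In a spherical potential the worst case can be found exactly. Consider an observer moving azimuthally with speed $V<v_{\rm esc}$. Let the signal be $N=\int d^3v\,f_\odot H(u)$, where $H\ge0$ is any continuous response function. It may describe any interaction and any non-directional experiment.

Define the inclination $\psi\in[0,\pi/2]$ by $\sin^2\psi=s_t$. The velocities with a given $\psi$ fill the two planes $v_z=\pm v_\phi\tan\psi$, which lie at a distance $V\sin\psi$ from the observer's velocity. For $|\vec v|\le v_{\rm esc}$, the relative speed therefore takes all values in the interval

$$
V\sin\psi\ \le\ u\ \le\ \sqrt{V^2+v_{\rm esc}^2+2Vv_{\rm esc}\cos\psi}\, .
\tag{21}
$$

Let $h(\psi)$ be the minimum of $H$ on this interval. The intervals shrink as $\psi$ grows, so $h$ is non-decreasing. Using Eq. (15) and integrating by parts,

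$$
N\ \ge\ h(0)\,n(0)+\int_0^{\pi/2}n(\psi)\,dh(\psi)\ \ge\ \frac{2\rho_*}{\pi}\int_0^{\pi/2}d\psi\,h(\psi).
\tag{22}
$$

This bound cannot be improved. Distribute a local density $\rho_*$ uniformly in $\psi$, and for each $\psi$ concentrate the particles near a velocity that minimizes $H$. Symmetrize in $v_R$ and $v_z$, which changes neither $u$ nor $\psi$. The result is a function of $E$, $|\vec L|$ and $L_z$, and so defines an equilibrium. By Eq. (14), its density on the solar sphere is

$$
\rho(s)=\frac{2\rho_*}{\pi}\int_b^{\pi/2}\frac{\sin\psi\,d\psi}{\sqrt{\sin^2\psi-\sin^2b}}=\rho_* ,
\tag{23}
$$

and its signal is arbitrarily close to the right-hand side of Eq. (22). That expression is thus the exact infimum of the signal, given the density on the solar sphere.

## 6 Conclusions

We have shown that the DM density above the Galactic plane guarantees a population of fast particles at the Earth. In a separable potential this gives the closed-form bound (18) on the velocity integral, for every equilibrium distribution function. In a spherical potential, Eq. (22) gives the optimal bound for any response function.

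A null result from one direct detection experiment then limits the cross section without a model for the velocity distribution. With XENON1T data and a disc-plus-halo potential, we find $\sigma^p_{\rm SI}\lesssim2\times10^{-45}\ \mathrm{cm^2}$ at 100 GeV and $9\times10^{-45}\ \mathrm{cm^2}$ at 1 TeV. These limits are stronger than those of Refs. [2, 3]. They also cover non-annihilating DM, and masses beyond the reach of the combination with solar capture.

## A Calculating upper limits from XENON1T data

We use the reference signal region of [19], with a mass of 0.9 t, a live time of 278.8 days and an acceptance of 47.5%. It contains two events. Without background subtraction, $N_{\rm max}=5.32$ at 90% C.L.

We approximate the efficiency by a constant in the quoted window 4.9–40.9 keV. This approximation is least accurate at 50 GeV, where the signal lies near threshold. We approximate the Helm form factor by $F^2=e^{-E_R/E_0}$ with $E_0=19.5$ keV, and take mass number 131.3, nuclear mass $m_A=122.3$ GeV and equal couplings to protons and neutrons. With $\rho_0=0.3\ \mathrm{GeV/cm^3}$, Eq. (1) becomes

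$$
N=0.128\;\frac{\mathcal E_{\rm eff}}{\rm kg\,day}\,\frac{\sigma^p_{\rm SI}}{10^{-46}\,{\rm cm^2}}\,\frac{\rm GeV}{m_{\rm DM}}\,\frac{m_p^2}{\mu_p^2}\,\frac{J}{\rm keV\,s/km},
\qquad
J=\int_{4.9\,\rm keV}^{40.9\,\rm keV}dE_R\,e^{-E_R/E_0}\,\frac{\hat\eta}{\rho_0}.
\tag{24}
$$

For the SHM we use the parameters of [19]: $v_0=220$ km/s, an Earth speed of 232 km/s and an escape speed of 544 km/s. At 200 GeV this gives $J=40.7\times10^{-3}$ keV s/km. Table I of [19] predicts 1.16 events in the reference region for this mass and $\sigma^p_{\rm SI}=4.7\times10^{-47}\ \mathrm{cm^2}$. Matching this number fixes $\mathcal E_{\rm eff}=9.4\times10^4$ kg day, which corresponds to an efficiency of 0.79.

In Eqs. (18) and (19), $v_{\rm min}/V=\sqrt{E_R/E_V}$ with $E_V=2\mu_A^2V^2/m_A$. The integral for Eq. (18) is a sum of an exponential and an incomplete gamma function. The others follow from a five-point Simpson rule, taken in the variable $\arccos\sqrt{E_R/E_V}$ for Eq. (19) when $E_V<40.9$ keV. The values of $J$, in units of $10^{-3}$ keV s/km, are listed below. Inserting them in Eq. (24) gives Table 1.

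| $m_{\rm DM}$ | $E_V$ (keV) | SHM | Eq. (19) | Eq. (18) |
|---|---|---|---|---|
| 50 GeV | 11.9 | 23.1 | 2.08 | 0.507 |
| 100 GeV | 28.6 | 35.2 | 6.55 | 2.07 |
| 1 TeV | 112 | 44.2 | 12.0 | 4.94 |
| 10 TeV | 138 | 44.9 | 12.4 | 5.24 |

## B Halos out of equilibrium

Let $f$ be any solution of the collisionless Boltzmann equation in the potential of section 2. We take its initial value $f_0$ to be bounded, continuous and supported on bound orbits. In angle-action variables, $f(\vec\theta,\vec J,t)=f_0(\vec\theta-\vec\omega t,\vec J)$.

An observer who circles the Galactic axis with angular velocity $\Omega$ sees, at a fixed velocity in local cylindrical axes,

$$
f_0\big(\vec\theta-(\omega_1,\omega_2,\omega_3-\Omega)\,t,\ \vec J\big),
\tag{25}
$$

because a rotation shifts the angle conjugate to $L_z$. Suppose that the three frequencies in Eq. (25) are rationally independent for almost all orbits. By Weyl's equidistribution theorem, the long-time average of Eq. (25) is then $\bar f(\vec J)$, the average of $f_0$ over the angles.

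We apply this at each latitude on the solar spheroid. Dominated convergence shows that the density of $\bar f$ equals the time-averaged density there, which we assume to be at least $\rho_*$. The two points related by Eq. (6) lie on the same orbital torus, since $Q_{\vec v}$ is monotonic. The derivation of section 3 therefore applies to $\bar f$.

It follows that the time-averaged distribution on the solar circle satisfies Eq. (18), whatever the initial halo. If the distribution seen from the Sun is constant in time, it equals this average and satisfies Eq. (18) today. The averaging requires many orbital periods, which is longer than the 10–100 Myr over which constancy is assumed in [2].
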